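\documentclass[reqno]{amsart}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\providecommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\G}{\mathcal{G}}
\newcommand{\N}{\mathcal{N}}

\begin{document}
\title[A short proof of a central limit theorem]{A short proof of a central limit theorem\\for empirical and predictive means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\overline{X}_n$ be the empirical mean and $Z_n=E(X_{n+1}\mid\G_n)$ the predictive mean of an adapted sequence $(X_n)$, and let $Z=\lim_nZ_n$. Berti, Crimaldi, Pratelli and Rigo found conditions under which
\begin{equation*}
\sqrt{n}\,\bigl(\overline{X}_n-Z_n,\;Z_n-Z\bigr)\longrightarrow\N(0,U)\times\N(0,V)\quad\text{stably},
\end{equation*}
with random variances $U$ and $V$. We give a short proof of their theorem that quotes no martingale CLT. McLeish's product is started from the conditional expectation of the limiting characteristic function and stopped when its modulus exceeds $2$. This yields one inequality, from which every assertion of the theorem follows. The increments are never centered and the variances are never truncated.
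\end{abstract}

\maketitle

\section{Introduction and motivations}\label{intro}

In urn models and in Bayesian prediction, the long run mean of the observations is usually random. The same is true of the variances in the corresponding CLTs, and this causes much of the work in their proofs.

This note concerns one such CLT, due to Berti, Crimaldi, Pratelli and Rigo \cite[Theorem 2]{BCPR}. Given integrable random variables $X_n$ adapted to a filtration $(\G_n)$, write $Z_n=E(X_{n+1}\mid\G_n)$ and $\overline{X}_n=\frac1n\sum_{k=1}^nX_k$. If $Z_n\rightarrow Z$ a.s., the error $\sqrt{n}\,(\overline{X}_n-Z)$ is the sum of
\begin{equation*}
C_n=\sqrt{n}\,(\overline{X}_n-Z_n)\quad\text{and}\quad D_n=\sqrt{n}\,(Z_n-Z).
\end{equation*}
The theorem makes three assertions: $C_n$ converges stably to a Gaussian kernel, $D_n$ does so stably in strong sense, and the pair converges stably to the product kernel. It is restated in full as Theorem \ref{main} below.

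The proof in \cite{BCPR} is a reduction to the martingale CLTs of Crimaldi, Letta and Pratelli \cite{CLP}. For each of $C_n$ and $D_n$, a drift is subtracted and the assumptions are transferred to the centered increments. Then Corollary 7 of \cite{CLP} is applied to $C_n$, Example 6 of \cite{CLP} is applied to $D_n$, and a further lemma joins the two limits. Recent relatives of the theorem are also proved by subtracting a drift and quoting a martingale CLT; see \cite[Appendix D]{BC} and \cite[Appendix E.1]{FNPRW}.

The simplest route to such martingale CLTs that we know is McLeish's \cite{M}. It compares $\exp(i\sum_kY_k)$ with the product $\prod_k(1+iY_k)$, which is kept integrable by stopping when $\sum_kY_k^2$ passes a constant. If the limit $L$ of the sums of squares is an unbounded random variable, no constant is large enough. One therefore treats bounded $L$ first and removes the bound by a second approximation, as in the proof of \cite[Theorem 3.2]{HH}.

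Here the product is started from $w=E(e^{-L/2}\mid\G_m)$, with $m$ large, and it is stopped according to its own modulus. That modulus increases from $w$ to approximately $1$, whatever the size of $L$, so one can always stop at level $2$. The proof becomes simpler in three ways.

First, $L$ is never truncated. Second, the stopped product is a sum of the $Y_k$ with predictable coefficients bounded by $2$, so a drift costs at most twice its total variation. Thus nothing is centered, and the sums of squares that occur are those in the hypotheses. Third, $C_n$ and $D_n$ are the head and the tail of one series, so the same lemma gives all three assertions. The only outside tools are textbook facts on conditional expectations, martingale convergence and characteristic functions.

Several ingredients are borrowed. The product and the use of stopping are McLeish's, and \cite{M} also treats approximate martingales. The $L_1$ condition on the largest increment goes back to Lachout \cite{L}. Conditioning on an initial $\sigma$-field, and pairing the product with a conditional expectation of the Gaussian factor, are ideas we recall from \cite{CLP} and \cite{C}. The telescoping formula for $C_n$ and the elementary estimates in Section \ref{result} come from \cite{BCPR}. Our contribution is the stopping rule, which we have not met elsewhere, and the direct argument it allows.

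\section{Stable convergence}\label{prel}

We fix terminology and prove two lemmas; see \cite{CLP} and \cite{HH} for background. Throughout, $(\G_k:k\geq0)$ is a filtration on a probability space $(\Omega,\mathcal{A},P)$ and $\G_\infty=\sigma(\cup_k\G_k)$.

Let $N$ be a kernel, that is, a random probability measure on $\mathbb{R}^d$, and write $N(f)=\int f\,dN$. Random vectors $S_n$ converge to $N$ \emph{stably} if $P(S_n\in\cdot\mid H)\rightarrow E(N(\cdot)\mid H)$ weakly for every $H\in\mathcal{A}$ with $P(H)>0$. They converge to $N$ \emph{stably in strong sense}, with respect to $\sigma$-fields $\mathcal{F}_n\subset\mathcal{A}$, if $E(f(S_n)\mid\mathcal{F}_n)\overset{P}\rightarrow N(f)$ for every bounded continuous $f$.

For a real random variable $L\geq0$, let $\N(0,L)$ be the centered Gaussian kernel with variance $L$, where $\N(0,0)=\delta_0$. By L\'evy's continuity theorem under $P(\cdot\mid H)$, stable convergence of $S_n$ to $\N(0,L)$ amounts to
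\begin{equation}\label{stab}
E\bigl(I_H\,e^{itS_n}\bigr)\longrightarrow E\bigl(I_H\,e^{-t^2L/2}\bigr)\quad\text{for all }H\in\mathcal{A}\text{ and }t\in\mathbb{R}.
\end{equation}

The first lemma is a standard passage from characteristic functions to laws.

\begin{lem}\label{cf}
Let $S_n$ and $L\geq0$ be real $\G_\infty$-measurable random variables and let $m_n\rightarrow\infty$ be integers. Suppose
\begin{equation}\label{cond}
E\bigl(e^{itS_n}\mid\G_{m_n}\bigr)\overset{L_1}\longrightarrow e^{-t^2L/2}\quad\text{for all }t\in\mathbb{R}.
\end{equation}
Then $S_n\rightarrow\N(0,L)$ stably, and also stably in strong sense with respect to $(\G_{m_n})$.
\end{lem}

\begin{proof}
Given $H\in\mathcal{A}$, the variables $h_n=P(H\mid\G_{m_n})$ converge in $L_1$ to $h=P(H\mid\G_\infty)$. Hence \eqref{stab} holds, since
\begin{gather*}
E\bigl(I_He^{itS_n}\bigr)=E\bigl(h\,e^{itS_n}\bigr)=E\bigl\{h_n\,E(e^{itS_n}\mid\G_{m_n})\bigr\}+o(1)
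\\\longrightarrow E\bigl(h\,e^{-t^2L/2}\bigr)=E\bigl(I_He^{-t^2L/2}\bigr).
\end{gather*}
In particular, $S_n$ converges in distribution to $\mu=E(N(\cdot))$, where $N=\N(0,L)$. So, if $f$ is bounded and continuous and $g$ is a linear combination of the functions $x\mapsto e^{itx}$, condition \eqref{cond} gives
\begin{equation*}
\limsup_nE\bigl|E(f(S_n)\mid\G_{m_n})-N(f)\bigr|\leq2\int\abs{f-g}\,d\mu.
\end{equation*}
Such $g$ are dense in $L_1(\mu)$, because an element of $L_\infty(\mu)$ that annihilates them is zero, by uniqueness of Fourier transforms. Thus the $\limsup$ is $0$.
\end{proof}

The second lemma is the heart of the proof.

\begin{lem}\label{key}
For each $n$, let $(Y_{n,k}:k\geq1)$ be integrable real random variables, adapted to $(\G_k)$, such that the series $S_n=\sum_kY_{n,k}$ and $Q_n=\sum_kY_{n,k}^2$ converge a.s. Put
\begin{equation*}
M_n=\sup_k\,\abs{Y_{n,k}}\quad\text{and}\quad\Delta_n=\sum_k\,\abs{E(Y_{n,k}\mid\G_{k-1})}.
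\end{equation*}
If $EM_n\rightarrow0$, $E\Delta_n\rightarrow0$ and $Q_n\overset{P}\rightarrow L$ for a real random variable $L\geq0$, then $S_n\rightarrow\N(0,L)$ stably. If moreover $Y_{n,k}=0$ for $k\leq n$, the convergence is also stable in strong sense with respect to $(\G_n)$.
\end{lem}

\begin{proof}
We may assume that $Y_{n,k}=0$ for $k\leq m_n$, where $m_n\rightarrow\infty$. For the last assertion, take $m_n=n$. For the first, choose $m_n\rightarrow\infty$ with $m_nEM_n\rightarrow0$ and replace the first $m_n$ terms of row $n$ by $0$. This does not increase $M_n$ or $\Delta_n$, and it changes $S_n$ and $Q_n$ by at most $m_nM_n$ and $(m_nM_n)^2$. Hence it affects neither the assumptions nor \eqref{stab}.

Since $S_n$ and $L$ can be taken $\G_\infty$-measurable, it suffices to prove \eqref{cond}. Replacing $Y_{n,k}$ by $tY_{n,k}$ and $L$ by $t^2L$, we may take $t=1$. By martingale convergence,
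\begin{equation*}
w_n:=E\bigl(e^{-L/2}\mid\G_{m_n}\bigr)\overset{L_1}\longrightarrow e^{-L/2}.
\end{equation*}
For $n$ so large that $EM_n<\infty$, write $m=m_n$ and define
\begin{equation*}
T_k=w_n\prod_{j=m+1}^k(1+iY_{n,j})\quad(k\geq m),\qquad\tau=\inf\{k\geq m:\abs{T_k}>2\},
\end{equation*}
where $\inf\emptyset=\infty$. Note that $T_m=w_n\leq1$, that $\abs{T_k}$ is nondecreasing in $k$, and that $\abs{T_{k\wedge\tau}}\leq2+2M_n$.

\medskip
{\bf ``$T_\tau$ is close to $e^{iS_n}$''.} The function $r(y)=\log(1+iy)-iy-y^2/2$ satisfies $r(0)=0$ and $r'(y)=-iy^2/(1+iy)$. Hence $\abs{r(y)}\leq\abs{y}^3/3$ for all real $y$, and $T_k$ converges a.s. to
\begin{equation*}
T_\infty=w_n\exp\bigl(iS_n+Q_n/2+R_n\bigr),\quad\text{where }\abs{R_n}\leq M_nQ_n/3.
\end{equation*}
As $w_n\rightarrow e^{-L/2}$, $Q_n\rightarrow L$ and $M_n\rightarrow0$ in probability,
\begin{equation*}
\epsilon_n:=\abs{T_\infty-e^{iS_n}}=\abs{w_ne^{Q_n/2+R_n}-1}\overset{P}\longrightarrow0.
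\end{equation*}
If $\tau=\infty$, then $\abs{T_\tau-e^{iS_n}}=\epsilon_n\leq3$. If $\tau<\infty$, then $\abs{T_\tau-e^{iS_n}}\leq3+2M_n$, and $\epsilon_n>1$ because $\abs{T_\infty}>2$. In both cases,
\begin{equation}\label{one}
\abs{T_\tau-e^{iS_n}}\leq3\,(1\wedge\epsilon_n)+2M_n.
\end{equation}

\medskip
{\bf ``$E(T_\tau\mid\G_m)$ is close to $w_n$''.} In the identity
\begin{equation*}
T_{k\wedge\tau}=w_n+i\sum_{j=m+1}^kI_{\{\tau\geq j\}}\,T_{j-1}\,Y_{n,j},
\end{equation*}
the coefficient $I_{\{\tau\geq j\}}T_{j-1}$ is $\G_{j-1}$-measurable and has modulus at most $2$. Condition the $j$-th term on $\G_{j-1}$ and then on $\G_m$. Letting $k\rightarrow\infty$, dominated convergence gives
\begin{equation}\label{two}
\bigl|E(T_\tau\mid\G_m)-w_n\bigr|\leq2\,E(\Delta_n\mid\G_m)\quad\text{a.s.}
\end{equation}

Together, \eqref{one} and \eqref{two} yield
\begin{equation}\label{ineq}
\bigl|E(e^{iS_n}\mid\G_{m_n})-w_n\bigr|\leq E\bigl\{3\,(1\wedge\epsilon_n)+2M_n+2\Delta_n\mid\G_{m_n}\bigr\}\quad\text{a.s.}
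\end{equation}
The mean of the right side tends to $0$, which proves \eqref{cond}.
\end{proof}

\section{Main result}\label{result}

Let $(X_n:n\geq1)$ be real random variables with $\sup_nEX_n^2<\infty$, and define $Z_n$ and $\overline{X}_n$ as in Section \ref{intro}. The standing assumption of \cite{BCPR} is
\begin{equation}\label{basic}
E\bigl\{\bigl(E(Z_{n+1}\mid\G_n)-Z_n\bigr)^2\bigr\}=o(n^{-3}).
\end{equation}
By the Schwarz inequality, it implies
\begin{equation}\label{drift}
d_k:=E\bigl|E(Z_k\mid\G_{k-1})-Z_{k-1}\bigr|=o(k^{-3/2}).
\end{equation}
In particular $\sum_kd_k<\infty$, so $(Z_n)$ is an $L_1$-bounded martingale plus the partial sums of an a.s. absolutely convergent series. Hence $Z_n$ has a real a.s. limit $Z$, and $C_n$ and $D_n$ are well defined.

\begin{thm}[Berti, Crimaldi, Pratelli and Rigo]\label{main}
Let $(X_n)$ be adapted to $(\G_n)$, with $(X_n^2)$ uniformly integrable, and assume \eqref{basic}. For real random variables $U,V\geq0$, consider the conditions
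\begin{itemize}
\item[{\bf (a)}] $\frac{1}{\sqrt{n}}\,E\bigl\{\max_{1\leq k\leq n}k\,\abs{Z_{k-1}-Z_k}\bigr\}\longrightarrow0$,
\smallskip
\item[{\bf (b)}] $\frac{1}{n}\sum_{k=1}^n\bigl\{X_k-Z_{k-1}+k(Z_{k-1}-Z_k)\bigr\}^2\overset{P}\longrightarrow U$,
\smallskip
\item[{\bf (c)}] $\sqrt{n}\,E\bigl\{\sup_{k\geq n}\abs{Z_{k-1}-Z_k}\bigr\}\longrightarrow0$,
\smallskip
\item[{\bf (d)}] $n\sum_{k\geq n}(Z_{k-1}-Z_k)^2\overset{P}\longrightarrow V$.
\end{itemize}
If (a) and (b) hold, then $C_n\rightarrow\N(0,U)$ stably. If (c) and (d) hold, then $D_n\rightarrow\N(0,V)$ stably in strong sense with respect to $(\G_n)$. If all four hold, then
\begin{equation*}
(C_n,D_n)\longrightarrow\N(0,U)\times\N(0,V)\quad\text{stably}.
\end{equation*}
\end{thm}

\begin{proof}
Let $\xi_k=X_k-Z_{k-1}$, so that $E(\xi_k\mid\G_{k-1})=0$, and define
\begin{equation*}
Y'_{n,k}=\frac{\xi_k+k(Z_{k-1}-Z_k)}{\sqrt{n}}\,I_{\{k\leq n\}},\qquad
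Y''_{n,k}=\sqrt{n}\,(Z_{k-1}-Z_k)\,I_{\{k>n\}}.
\end{equation*}
Since $\xi_k+k(Z_{k-1}-Z_k)=X_k+(k-1)Z_{k-1}-kZ_k$, telescoping gives $\sum_kY'_{n,k}=C_n$ and $\sum_kY''_{n,k}=D_n$. We apply Lemma \ref{key} three times.

\medskip
{\bf ``Convergence of $C_n$''.} Assume (a)--(b) and take $Y_{n,k}=Y'_{n,k}$. Condition (b) says that $Q_n\overset{P}\rightarrow U$, and \eqref{drift} gives $E\Delta_n=n^{-1/2}\sum_{k\leq n}k\,d_k\rightarrow0$. The sequence $(\xi_k^2)$ is uniformly integrable, as $\xi_k^2\leq2X_k^2+2E(X_k^2\mid\G_{k-1})$. Letting $n\rightarrow\infty$ and then $c\rightarrow\infty$ in
\begin{equation*}
\frac1n\,E\bigl\{\max_{k\leq n}\xi_k^2\bigr\}\leq\frac{c}{n}+\sup_kE\bigl\{\xi_k^2\,I_{\{\xi_k^2>c\}}\bigr\}
\end{equation*}
shows that $n^{-1/2}E\{\max_{k\leq n}\abs{\xi_k}\}\rightarrow0$. With (a), this gives $EM_n\rightarrow0$. Hence $C_n\rightarrow\N(0,U)$ stably.

\medskip
{\bf ``Convergence of $D_n$''.} Assume (c)--(d) and take $Y_{n,k}=Y''_{n,k}$. By (d), the series $\sum_k(Z_{k-1}-Z_k)^2$ is a.s. finite and $Q_n\overset{P}\rightarrow V$. By (c), $EM_n\rightarrow0$. By \eqref{drift}, $E\Delta_n=\sqrt{n}\,\sum_{k>n}d_k\rightarrow0$. Since $Y''_{n,k}=0$ for $k\leq n$, we obtain $D_n\rightarrow\N(0,V)$ stably in strong sense with respect to $(\G_n)$.

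\medskip
{\bf ``Convergence of the pair''.} Assume (a)--(d), fix $s,t\in\mathbb{R}$, and take $Y_{n,k}=sY'_{n,k}+tY''_{n,k}$. The conditions on $M_n$ and $\Delta_n$ follow from the two previous cases, and $Q_n\overset{P}\rightarrow s^2U+t^2V$ because $Y'_{n,k}Y''_{n,k}=0$. Thus $sC_n+tD_n\rightarrow\N(0,s^2U+t^2V)$ stably, and so
\begin{equation*}
E\bigl(I_H\,e^{isC_n+itD_n}\bigr)\longrightarrow E\bigl(I_H\,e^{-s^2U/2}\,e^{-t^2V/2}\bigr)\quad\text{for all }H\in\mathcal{A}.
\end{equation*}
L\'evy's continuity theorem in $\mathbb{R}^2$, applied under $P(\cdot\mid H)$, completes the proof.
\end{proof}

The choice $s=t=1$ shows that $\sqrt{n}\,(\overline{X}_n-Z)\rightarrow\N(0,U+V)$ stably. Also, \eqref{basic} entered only through \eqref{drift}, which can therefore replace it in the theorem.

Inequality \eqref{ineq} has one more use, which is not needed for Theorem \ref{main}.

\begin{rem}
The urn applications in \cite{BCPR} also involve an a.s. version of the result on $D_n$, deduced in \cite[Remark 4]{BCPR} from \cite[Theorem 2.2]{C}. Suppose that $(Z_n)$ is uniformly integrable and
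\begin{gather*}
\sum_k\sqrt{k}\,d_k<\infty,\qquad E\bigl\{\sup_k\sqrt{k}\,\abs{Z_{k-1}-Z_k}\bigr\}<\infty,
\\V_n:=n\sum_{k\geq n}(Z_{k-1}-Z_k)^2\overset{a.s.}\longrightarrow V.
\end{gather*}
Then $E(f(D_n)\mid\G_n)\rightarrow\N(0,V)(f)$ a.s. for every bounded continuous $f$.

To see this, use \eqref{ineq} with $Y_{n,k}=tY''_{n,k}$, $m_n=n$ and $L=t^2V$. Since
\begin{equation*}
k(Z_{k-1}-Z_k)^2=V_k-\tfrac{k}{k+1}\,V_{k+1}\overset{a.s.}\longrightarrow0,
\end{equation*}
we have $M_n\rightarrow0$ a.s. Also, $\Delta_n\rightarrow0$, $Q_n\rightarrow L$ and $w_n\rightarrow e^{-L/2}$ a.s. Thus $\eta_n=3(1\wedge\epsilon_n)+2M_n+2\Delta_n$ tends to $0$ a.s., and $E\{\sup_n\eta_n\}<\infty$ by the first two displayed assumptions. By \cite[Theorem 2]{BD}, these two properties imply $E(\eta_n\mid\G_n)\rightarrow0$ a.s. Hence $E(e^{itD_n}\mid\G_n)\rightarrow e^{-t^2V/2}$ a.s. for each $t$. By Fubini's theorem, almost surely the characteristic functions of the regular conditional laws of $D_n$ given $\G_n$ converge to $e^{-t^2V/2}$ for Lebesgue almost every $t$. This suffices for their weak convergence to $\N(0,V)$.
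\end{rem}

\end{document}
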